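\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}(1|1)}
\newcommand{\agl}{\widehat{\mathfrak{gl}}(1|1)}
\newcommand{\ext}[1]{\widetilde{#1}}
\newcommand{\tE}{\ext{E}}
\newcommand{\tN}{\ext{N}}
\newcommand{\tJ}{\ext{J}}
\newcommand{\tX}{\ext{X}}
\newcommand{\tY}{\ext{Y}}
\newcommand{\te}{\ext{e}}
\newcommand{\tk}{\ext{k}}
\newcommand{\tn}{\ext{n}}
\newcommand{\tmu}{\ext{\mu}}
\newcommand{\tnu}{\ext{\nu}}
\newcommand{\tpsi}{\ext{\psi}}
\newcommand{\ket}[1]{\lvert #1 \rangle}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\sch}[1]{\mathrm{sch}\bigl[ #1 \bigr]}
\newcommand{\modS}{\mathsf{S}}
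\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\str}{str}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Takiff Supercharacters and Completing the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Babichenko and Ridout on the modular S-transformation of the typical supercharacters of the affine Takiff superalgebra of $\gl$. The integrand of their formula is shown to equal the transformed supercharacter multiplied by a Gaussian of total mass one. Their integral, which is defined by analytic continuation, is also realised as an absolutely convergent contour integral. The required representation theory is derived directly, without singular vector computations or spectral flow.
\end{abstract}

\maketitle

\section{Introduction}

Many logarithmic conformal field theories have a continuum of irreducible modules. Their modular S-matrix is then an integral kernel, from which fusion rules are predicted by a Verlinde formula \cite{CR2,RW}. Babichenko and Ridout \cite{BR} found such a theory among the \emph{Takiff superalgebras}, the semidirect sums of a Lie superalgebra with an abelian copy of its adjoint module. Their main result \cite[Thm.~6]{BR} determines the kernel for the typical supercharacters of the Takiff superalgebra of $\agl$. The purpose of this article is to give a simpler proof of that theorem.

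The original argument has two stages. First, the typical Verma modules are shown to be irreducible by bounding the grades of singular vectors in a strip of weights, checking the boundary of the strip separately, and transporting the result by spectral flow. Second, the transformation formula is verified by four successive Gaussian integrations, through which all the weights and character variables must be carried. This calculation is described in \cite{BR} as tedious and is not displayed. We know of no other proof. Later work on these theories concerns harmonic analysis and free fields \cite{BC}, or the Sugawara construction \cite{RR,Q}. The closest relatives of the theorem are the formulae for $\agl$ itself \cite{CQS,CR1}.

Here, the first stage is replaced by a comparison of leading terms. The second is replaced by the identity \eqref{eq:Key}, which matches the two sides of the theorem \emph{before} any integration is performed. It comes from regarding the conformal dimension as a quadratic form and the character variables as one more weight. Integration is then only needed to find a constant that depends on neither.

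The tools are classical. That the S-transformation should be a Fourier transform is already pointed out in \cite{BR}, and completing the square is the standard treatment of lattice theta functions \cite[Ch.~13]{K1} and of the free boson \cite[Sec.~1.2]{CR2}. Lemma~\ref{lem:Phi} is the known transformation law of the weak Jacobi form $\phi_{-2,1}$ \cite{EZ}, with the usual proof by Liouville's theorem. Our irreducibility argument is a filtered version, for this superalgebra, of Wilson's analysis of the Shapovalov form of truncated current algebras \cite{W}.

We begin, in Section~\ref{sec:Takiff}, with the energy-momentum tensor. Nothing there is new, but a proof is included so that no result of \cite{BR} need be assumed. The supercharacters are computed in Section~\ref{sec:Reps}, and the theorem is stated and proved in Section~\ref{sec:Mod}. A reader who accepts the formulae \eqref{eq:Delta}, \eqref{eq:Char} and \eqref{eq:Phi} may start there.

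\section{Takiff Superalgebras} \label{sec:Takiff}

Let $\g$ be a finite-dimensional complex Lie superalgebra with a non-degenerate, even, supersymmetric, invariant form $\kappa$. At levels $k$ and $\tk \neq 0$, its affine Takiff superalgebra has modes $X_r$ and $\tX_r$, for $X \in \g$ and $r \in \ZZ$, with graded brackets
\begin{equation} \label{eq:Comm}
\begin{gathered}
[X_r,Y_s] = [X,Y]_{r+s} + r k \, \kappa(X,Y) \delta_{r+s,0}, \\
[X_r,\tY_s] = [\tX_r,Y_s] = \ext{[X,Y]}_{r+s} + r \tk \, \kappa(X,Y) \delta_{r+s,0}, \qquad
[\tX_r,\tY_s] = 0.
\end{gathered}
\end{equation}
Choose homogeneous bases $\{J^a\}$ and $\{J_a\}$ with $\kappa(J_a,J^b) = \delta_a^b$. A repeated index $a$ is summed over. The tensor $J^a \otimes J_a$ is invariant and supersymmetric. Hence $[J^a,J_a] = 0$, the tensor $[X,J^a] \otimes J_a$ is super-antisymmetric, and the adjoint Casimir $CX = [[X,J^a],J_a]$ is self-adjoint and commutes with $\g$. We set $D = k + C$.

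\begin{thm} \label{thm:Sug}
The modes $L_m$ of the field
\begin{equation} \label{eq:T}
T(z) = \frac{1}{\tk} \, \no{J^a(z) \tJ_a(z)} - \frac{1}{2 \tk^2} \, \no{\tJ^a(z) \ext{DJ_a}(z)}
\end{equation}
obey the Virasoro relations with $c = 2 \sdim \g$, as well as $[L_m,X_r] = -r X_{m+r}$ and $[L_m,\tX_r] = -r \tX_{m+r}$.
\end{thm}

\noindent When $\g$ is simple and basic classical, $C$ is twice the dual Coxeter number and this is \cite[Thm.~1]{BR}. As Quella explains \cite{Q}, it is an instance of the non-reductive Sugawara construction of \cite{M,FS}.

For the proof, we follow \cite[Sec.~5.7]{K2} and work in the vacuum vertex superalgebra. The field $T(z)$ corresponds to the state $\omega = A/\tk - B/(2\tk^2)$, where
\[
A = J^a_{-1} (\tJ_a)_{-1} \ket{0}, \qquad B = \tJ^a_{-1} (\ext{DJ_a})_{-1} \ket{0}.
\]
The tilded modes of non-negative index all annihilate $B$. Moreover, $X_0 A = X_0 B = 0$ by invariance, and $\tX_0 A = 0$ by the antisymmetry noted above. Modes of index $2$ give multiples of $\kappa(X,[J^a,J_a]) \ket{0} = 0$, and those of higher index give $0$ because of the grading. Finally,
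\[
X_1 A = \bigl( \ext{CX} + k \tX + \tk X \bigr)_{-1} \ket{0}, \qquad
X_1 B = 2 \tk \, (\ext{DX})_{-1} \ket{0}, \qquad
\tX_1 A = \tk \, \tX_{-1} \ket{0}.
\]
Thus $Z_j \omega = \delta_{j,1} Z_{-1} \ket{0}$ for $j \geqslant 0$ and $Z = X$ or $\tX$. The commutator formula $[a_{(r)},b_{(s)}] = \sum_{j \geqslant 0} \binom{r}{j} (a_{(j)} b)_{(r+s-j)}$ turns this into $[Z_r,L_m] = r Z_{m+r}$. It follows that $L_{-1} \omega = \partial \omega$, $L_0 \omega = 2 \omega$, $L_m \omega = 0$ for $m > 2$, and
\[
L_1 \omega = \tk^{-1} \ext{[J^a,J_a]}_{-1} \ket{0} = 0, \qquad
L_2 \omega = \kappa(J^a,J_a) \ket{0} = \sdim \g \, \ket{0}.
\]
A second use of the commutator formula gives the Virasoro relations. \qed

\section{The Takiff Superalgebra of $\agl$}

\subsection{Algebraic Preliminaries}

The superalgebra $\gl$ has even basis elements $N$, $E$ and odd basis elements $\psi^{\pm}$. Up to graded symmetry, the non-zero brackets and pairings are
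\[
[N,\psi^{\pm}] = \pm \psi^{\pm}, \qquad [\psi^+,\psi^-] = E, \qquad \kappa(N,E) = \kappa(\psi^+,\psi^-) = 1.
\]
As in \cite{BR}, both $k$ and $\tk$ are taken to be non-zero. The \emph{raising} modes are $\psi^+_0$, $\tpsi^+_0$ and those of positive index. The \emph{lowering} modes are $\psi^-_0$, $\tpsi^-_0$ and those of negative index. For a weight $\lambda = (n,e,\tn,\te) \in \CC^4$, let $\V_{\lambda}$ be the Verma module generated by an even state $\ket{v}$ which the raising modes annihilate and on which $N_0$, $E_0$, $\tN_0$, $\tE_0$ have eigenvalues $n+1$, $e$, $\tn$, $\te$.

We have $J^a \otimes J_a = N \otimes E + E \otimes N - \psi^+ \otimes \psi^- + \psi^- \otimes \psi^+$, so $CN = -2E$ while $C$ annihilates $E$ and $\psi^{\pm}$. Equation~\eqref{eq:T} now gives $c=0$ and
\[
L_0 \ket{v} = \biggl[ \frac{\tE_0 N_0 + \tN_0 E_0 - \tpsi^+_0 \psi^-_0}{\tk} + \frac{\tE_0^2 - k \tN_0 \tE_0}{\tk^2} \biggr] \ket{v} = \Delta(\lambda) \ket{v},
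\]
where
\begin{equation} \label{eq:Delta}
\Delta(\lambda) = \frac{n \te + \tn e}{\tk} + \frac{\te^2 - k \tn \te}{\tk^2}.
\end{equation}
This is a quadratic form in $\lambda$. We write
\[
(\lambda,\lambda') = \Delta(\lambda + \lambda') - \Delta(\lambda) - \Delta(\lambda')
\]
for the associated bilinear form, so that $(\lambda,\lambda) = 2 \Delta(\lambda)$.

\subsection{Typical Modules and their Supercharacters} \label{sec:Reps}

Assign degree $+1$ to every untilded mode, $-1$ to every tilded raising or lowering mode, and $0$ to $\tN_0$, $\tE_0$ and the scalars. Call two modes \emph{partners} if they appear together in one of the following brackets, which act on $\V_{\lambda}$ as scalars:
\begin{equation} \label{eq:Partners}
[N_r,\tE_{-r}] = [E_r,\tN_{-r}] = r \tk \quad (r \neq 0), \qquad
[\psi^+_r,\tpsi^-_{-r}] = [\tpsi^+_r,\psi^-_{-r}] = \te + r \tk \quad (r \in \ZZ).
\end{equation}
Each lowering mode $Y$ has exactly one partner $Y^*$, a raising mode of the opposite degree. For two modes that are not partners, the bracket has degree strictly less than the sum of their degrees. Indeed, two untilded modes give degree at most $1$, two tilded modes give zero, and a mixed pair gives a multiple of a mode of degree $-1$.

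Let $F_d \subseteq \V_{\lambda}$ be the span of the Poincar\'e--Birkhoff--Witt monomials of degree at most $d$. Neither reordering modes nor replacing one by its eigenvalue on $\ket{v}$ raises the degree, so a mode of degree $d'$ maps $F_d$ into $F_{d+d'}$. By the previous paragraph, $\bigoplus_d F_d / F_{d-1}$ is the free supercommutative algebra on the lowering modes, and $Y^*$ acts on it as $[Y^*,Y] \, \partial / \partial Y$.

Suppose that $\te / \tk \notin \ZZ$, so that the scalars \eqref{eq:Partners} are all non-zero. Any non-zero submodule contains a joint eigenvector $\ket{\chi}$ of $N_0$ and $L_0$. Pick a monomial of maximal degree $d$ occurring in $\ket{\chi}$ and let $R$ be the product of the partners of its factors, so that $R$ has degree $-d$. Then $R \ket{\chi}$ has the same eigenvalues as $\ket{v}$, hence is a multiple of $\ket{v}$. As $\ket{v} \notin F_{-1}$, this multiple may be computed in $F_0 / F_{-1}$, where $R$ acts by differentiation. Only the chosen monomial contributes a constant term, and its contribution is non-zero. The submodule therefore contains $\ket{v}$.

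The supercharacter of a module is defined by
\[
\sch{\mathcal{M}} = \str_{\mathcal{M}} \, x^k \ext{x}^{\tk} y^{E_0} \ext{y}^{\tE_0} z^{N_0} \ext{z}^{\tN_0} q^{L_0 - c/24}.
\]
Here, $x, y, z, \ext{x}, \ext{y}, \ext{z}, q$ are the exponentials of $2 \pi \ii$ times $t, \mu, \nu, \ext{t}, \tmu, \tnu, \tau$, respectively. All powers are defined through these logarithms and $\operatorname{Im} \tau > 0$. On any $\V_{\lambda}$, the modes $E_0$ and $\tE_0$ are scalars. The operator $\tN_0 - \tn$ maps $F_d$ into $F_{d-1}$, so it is nilpotent on the finite-dimensional eigenspaces of $L_0$ and does not affect the supertrace. Counting monomials, we arrive at the following result, which recovers the irreducibility and character statements of \cite[Prop.~5]{BR}.

\begin{prop} \label{prop:Char}
If $\te / \tk \notin \ZZ$, then $\V_{\lambda}$ is irreducible; such modules are called \emph{typical}. For every $\lambda$,
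\begin{equation} \label{eq:Char}
\sch{\V_{\lambda}} = x^k \ext{x}^{\tk} y^e \ext{y}^{\te} z^n \ext{z}^{\tn} q^{\Delta(\lambda)} \phi(\nu|\tau),
\end{equation}
where
\begin{equation} \label{eq:Phi}
\phi(\nu|\tau) = z \prod_{i=1}^{\infty} \frac{(1-zq^i)^2 (1-z^{-1}q^{i-1})^2}{(1-q^i)^4}.
\end{equation}
\end{prop}

\noindent In \cite{BR}, $\phi$ is rewritten as a constant multiple of $\vartheta_1^2 / \eta^6$. We shall not need to separate the two factors.

\subsection{Modular Transformations} \label{sec:Mod}

The transformation $\modS$ acts on functions of the character variables by the substitution
\begin{equation} \label{eq:S}
\bigl( t, \mu, \nu; \ext{t}, \tmu, \tnu; \tau \bigr) \longmapsto
\Bigl( t - \frac{\mu \nu}{\tau}, \frac{\mu}{\tau}, \frac{\nu}{\tau}; \ext{t} - \frac{\tmu \nu + \mu \tnu}{\tau}, \frac{\tmu}{\tau}, \frac{\tnu}{\tau}; -\frac{1}{\tau} \Bigr).
\end{equation}
Its effect on $\phi$ can be read off from \eqref{eq:Phi}. As a function of $\nu$, $\phi$ is entire, its zeroes are double and lie exactly on $\ZZ + \tau \ZZ$, and
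\[
\phi(\nu + 1|\tau) = \phi(\nu|\tau), \qquad
\phi(\nu + \tau|\tau) = q^{-1} z^{-2} \phi(\nu|\tau), \qquad
\phi(\nu|\tau) \sim (2 \pi \ii \nu)^2 \quad (\nu \to 0).
\]
Applying these facts at $(\nu/\tau \,|\, {-1/\tau})$ shows that $\tau^2 \ee^{-2 \pi \ii \nu^2 / \tau} \phi(\nu/\tau \,|\, {-1/\tau})$ has all the same properties. The ratio of the two functions is entire and doubly periodic, and equals $1$ at $\nu = 0$. Liouville's theorem then gives:

\begin{lem} \label{lem:Phi}
$\modS \{ \phi \} = \tau^{-2} \ee^{2 \pi \ii \nu^2 / \tau} \phi$.
\end{lem}

Weights are integrated using the coordinates and measure
\[
(\lambda_1,\lambda_2,\lambda_3,\lambda_4) = \bigl( n, \, e/k, \, k \tn / \tk, \, \te / \tk \bigr), \qquad
\dd \lambda = \dd \lambda_1 \, \dd \lambda_2 \, \dd \lambda_3 \, \dd \lambda_4.
\]
The unitriangular substitution $\xi_1 = \lambda_1$, $\xi_2 = \lambda_2 + \frac{1}{2} \lambda_1$, $\xi_3 = \lambda_3 - 2 \lambda_2 - \lambda_1$, $\xi_4 = \lambda_4 + \frac{1}{2} (\lambda_1 - \lambda_3)$ gives
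\begin{equation} \label{eq:Diag}
\Delta = \lambda_4^2 + (\lambda_1 - \lambda_3) \lambda_4 + \lambda_2 \lambda_3 = \bigl( \xi_2^2 + \xi_4^2 \bigr) - \tfrac{1}{4} \bigl( \xi_1^2 + \xi_3^2 \bigr).
\end{equation}
Since $\Delta$ is indefinite, the integral over $\RR^4$ below does not converge in the ordinary sense, and a convention is part of the statement. That of \cite{BR} is to integrate over $\lambda_4$, $\lambda_3$, $\lambda_2$, $\lambda_1$ in turn, using the analytically continued Gaussian formula. This formula may be written as
\begin{equation} \label{eq:Gauss}
\int_{\RR} \ee^{-a (s-b)^2} \, \dd s = \sqrt{\pi / a} \qquad (a,b \in \CC, \ a \neq 0),
\end{equation}
with one square root fixed for each $a$. One may instead replace $\RR^4$ by the contour $\Gamma$ on which $\xi_2$ and $\xi_4$ run along the real axis while $\xi_1$ and $\xi_3$ run up the imaginary axis. On either domain, the non-typical weights have measure zero.

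\begin{thm} \label{thm:Main}
For every $\lambda \in \CC^4$, and in particular for every typical module,
\begin{equation} \label{eq:Main}
\modS \bigl\{ \sch{\V_{\lambda}} \bigr\} = \int_{\RR^4} \modS_{\lambda \lambda'} \, \sch{\V_{\lambda'}} \, \dd \lambda',
\end{equation}
where
\[
\modS_{\lambda \lambda'} = \ee^{-2 \pi \ii (\lambda,\lambda')}
= \exp \biggl( -2 \pi \ii \biggl[ \frac{n \te' + n' \te + \tn e' + \tn' e}{\tk} + \frac{2 \te \te' - k \tn \te' - k \tn' \te}{\tk^2} \biggr] \biggr).
\]
This holds whichever roots are fixed in \eqref{eq:Gauss}. It also holds with $\Gamma$ in place of $\RR^4$, and the integral then converges absolutely.
\end{thm}

\noindent To prove this, we collect the character variables into the weight
\[
u = \bigl( k \mu + \tk \tmu - 2 \nu, \; k \nu + \tk \tnu, \; \tk \mu, \; \tk \nu \bigr),
\]
written in the order $(n,e,\tn,\te)$. It is chosen so that $(u,\lambda) = n \nu + e \mu + \tn \tnu + \te \tmu$. Setting $\lambda = u$ here, we get
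\begin{equation} \label{eq:Du}
\Delta(u) = k \mu \nu + \tk (\tmu \nu + \mu \tnu) - \nu^2.
\end{equation}
With $P = x^k \ext{x}^{\tk} \phi$, the supercharacter \eqref{eq:Char} becomes
\[
\sch{\V_{\lambda}} = P \, \ee^{2 \pi \ii [ (u,\lambda) + \tau \Delta(\lambda) ]}.
\]
Under $\modS$, the weight $u$ becomes $u / \tau$. Moreover, $P$ is multiplied by $\tau^{-2} \ee^{-2 \pi \ii \Delta(u) / \tau}$: the three terms of \eqref{eq:Du} are supplied by $t$, $\ext{t}$ and Lemma~\ref{lem:Phi}, respectively. Consequently,
\[
\modS \bigl\{ \sch{\V_{\lambda}} \bigr\} = \tau^{-2} P \, \ee^{-2 \pi \ii \Delta(\lambda - u) / \tau}.
\]
Now put $w = (\lambda - u) / \tau$. Since $\tau \Delta(\lambda') - (\lambda - u, \lambda') = \tau \Delta(\lambda' - w) - \Delta(\lambda - u) / \tau$, the integrand of \eqref{eq:Main} is
\begin{equation} \label{eq:Key}
\boxed{\; \modS_{\lambda \lambda'} \, \sch{\V_{\lambda'}} = \tau^2 q^{\Delta(\lambda' - w)} \; \modS \bigl\{ \sch{\V_{\lambda}} \bigr\}. \;}
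\end{equation}

It only remains to see that $q^{\Delta(\lambda' - w)}$ has integral $\tau^{-2}$. By \eqref{eq:Diag}, it is the product of the four factors $\exp \bigl( -a_j [\xi_j(\lambda') - \xi_j(w)]^2 \bigr)$, where $a_2 = a_4 = -2 \pi \ii \tau$ and $a_1 = a_3 = \pi \ii \tau / 2$. By unitriangularity, when the time comes to integrate over $\lambda'_j$, only the $j$-th factor depends on it, and \eqref{eq:Gauss} replaces this factor by $\sqrt{\pi / a_j}$. Each root occurs twice, so the result is
\[
\frac{\pi}{-2 \pi \ii \tau} \cdot \frac{\pi}{\pi \ii \tau / 2} = \frac{1}{\tau^2}.
\]
On $\Gamma$, the four integrals converge absolutely because $\operatorname{Re} a_2 > 0 > \operatorname{Re} a_1$. Those along the imaginary axis each equal $\ii \sqrt{-\pi / a_1}$, whose square is $\pi / a_1$, so the result is the same. \qed

\medskip

We remark that \eqref{eq:Du} accounts for the shifts of $t$ and $\ext{t}$ in \eqref{eq:S}. Together with the exponential factor of Lemma~\ref{lem:Phi}, they provide exactly the term $\Delta(u)$ needed to complete the square.

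\section{Conclusions}

We have seen that the typical S-matrix of \cite{BR} is the Fourier kernel of the conformal dimension, and that the transformation law amounts to the pointwise identity \eqref{eq:Key}. The proof treats reducible Verma modules on the same footing as typical ones, as the applications in \cite{BR} require. It also shows why no undetermined phase appears, unlike for $\agl$, where continuing the Gaussian integral leaves a choice of square root of $-1$ \cite{CR1}. In the Takiff case, $\Delta$ has two negative directions instead of one, so this root is squared. The interpretation of the resulting Verlinde coefficients as fusion multiplicities is a separate question, which we have not addressed.

\end{document}
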